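# A short proof of convergence to the N-wave for fractional convection–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignat and Stan proved that nonnegative, bounded, integrable solutions of $u_t+(-\Delta)^{\alpha/2}u+(u^q/q)_x=0$, $1<q<\alpha<2$, approach the N-wave of the inviscid equation as $t\to\infty$. We give a short, self-contained proof, including existence and uniqueness. It rests on three applications of an elementary maximum principle to the primitive of $u$. It needs no Oleinik inequality, entropy inequality or compactness argument, and no regularity of $u$ beyond continuity. It also gives an explicit error bound.

## 1. Introduction

Let $1<q<\alpha\le 2$, $q'=q/(q-1)$ and $f(s)=|s|^{q-1}s/q$. Consider
$$
u_t+(-\Delta)^{\alpha/2}u+f(u)_x=0\quad\text{in }(0,\infty)\times\mathbb R,\qquad u(0)=u_0 .
$$
Let $K_t$ be the kernel with Fourier transform $e^{-t|\xi|^\alpha}$, and put $S_tg=K_t*g$, $S_0g=g$. A *mild solution* is a bounded measurable function satisfying, almost everywhere,
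$$
u(t)=S_tu_0-\int_0^t\partial_xK_{t-s}*f(u(s))\,ds. \tag{1}
$$

The *N-wave* of mass $M\ge0$ is
$$
U(t,x)=(x/t)^{1/(q-1)}\,\mathbf 1_{\{0<x<r(t)\}},\qquad r(t)=(q'M)^{1/q'}t^{1/q}. \tag{2}
$$
Its height is $m(t)=(q'M/t)^{1/q}$. Direct computation gives
$$
r=t\,m^{q-1},\qquad r'=\frac{m^{q-1}}q,\qquad rm=q'M,\qquad \int_{\mathbb R}U(t,x)\,dx=M. \tag{3}
$$

Liu and Pierre [LP] showed that $U$ is the unique entropy solution of $U_t+f(U)_x=0$, $U(0)=M\delta_0$, among functions in $L^\infty((0,\infty);L^1)$ that are bounded for $t\ge\tau$, for each $\tau>0$. We use this fact only to name the limit. The proof works with formula (2).

**Theorem.** *Let $0\le u_0\in L^1(\mathbb R)\cap L^\infty(\mathbb R)$ and $M=\int u_0$. There is a unique mild solution $u$. It belongs to $C([0,\infty);L^1(\mathbb R))\cap L^\infty((0,\infty)\times\mathbb R)$, and*
$$
\lim_{t\to\infty}t^{\frac1q(1-\frac1p)}\|u(t)-U(t)\|_p=0\qquad\text{for every }1\le p<\infty. \tag{4}
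$$
*More precisely, let $\mu(t)$ be the mass of $u(t)$ outside $(0,r(t))$. For all $t,\delta>0$,*
$$
\|u(t)-U(t)\|_1\le 2\mu(t)+\frac{2q'}{q-1}\,M^{1/q}\mu(t)^{1/q'}, \tag{5}
$$
$$
\mu(t)\le 2\delta\,m(t)+\int_{|x|>\delta}S_tu_0\,dx. \tag{6}
$$

### Previous results

For $\alpha=2$, the convergence (4) is due to Escobedo, Vázquez and Zuazua [EVZ]. For $\alpha<2$, the theorem without (5) and (6) is Theorem 1.1 of Ignat and Stan [IS], who take well-posedness from Droniou, Gallouët and Vovelle [DGV].

The proof in [IS] first obtains Sobolev regularity through fractional chain and product rules. It then proves the Oleinik inequality $(u^{q-1})_x\le 1/t$ for smooth positive approximations. Finally it applies the method of Kamin and Vázquez [KV]: rescale, prove compactness and tail bounds, pass to the limit in the entropy inequalities, identify the initial trace, and invoke the uniqueness theorem of [LP].

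Cuesta and Diez-Izagirre [CD] adapted this proof to Riesz–Feller operators. Endal, Ignat and Quirós [EIQ] proved a much more general theorem, for anisotropic stable operators in any dimension. They also use regularization, rescaling, compactness and uniqueness of entropy solutions. The same scheme underlies the recent treatment of the convective regime for $\alpha=2$ and non-integrable data in [DIQ]. All the proofs of (4) for $\alpha<2$ that I know follow it.

### What is new

The contribution is the proof, together with the bounds (5) and (6). Put
$$
v(t,x)=\int_{-\infty}^xu(t,y)\,dy,\qquad v_0=v(0,\cdot).
$$
We replace the whole scheme above by two pointwise estimates:
$$
t\,u^q\le q'v,\qquad\qquad v(t,x)\le S_tv_0(x)\le v(t,x+r(t)).
$$

The first is an equality for the N-wave on its support. It gives $u\le m$, so the transport velocity $f(u)/u$ is at most $r'$, which is exactly the speed of the shock of $U$. This yields the second estimate, which puts almost all the mass in $(0,r(t))$. Integrating the first estimate then shows that $u$ is at most $U$ plus a small error. Since $u$ and $U$ have the same mass, they are close in $L^1$.

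The first estimate is not new in itself. For $\alpha=2$ it is a gradient estimate of Benachour and Laurençot, proved by Bernstein's method [BL, BBL]. For $\alpha<2$ it can be obtained by integrating the Oleinik inequality of [IS]. Here we prove it in a few lines without differentiating $u$, and show that it suffices for the theorem.

Some tools are borrowed. Passing to the primitive is classical, and is used in [EIQ] to prove uniqueness of fundamental solutions. Comparing a solution with a multiple of itself and letting the factor tend to $1$ is an idea of Bénilan and Crandall [BC]. Lemma 1 below is a semigroup form of the usual nonlocal maximum principle; compare [DI].

## 2. Mild solutions and a maximum principle

We use only the following classical properties of the kernel, where $K=K_1$:
$$
K\ge0,\quad \int K=1,\quad K_t(x)=t^{-1/\alpha}K(t^{-1/\alpha}x),\quad K_t*K_s=K_{t+s},\quad K'\in L^1. \tag{7}
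$$
The function $K$ is the symmetric stable probability density; see [BG]. For the last property, note that $\xi e^{-|\xi|^\alpha}\in H^1(\mathbb R)$, so $(1+|x|)K'\in L^2$.

### Local existence and uniqueness

This is the standard contraction argument. Put $Ig(t)=\int_0^t\partial_xK_{t-s}*g(s)\,ds$. Since $\|\partial_xK_t\|_1=t^{-1/\alpha}\|K'\|_1$ and $\alpha>1$, there is a constant $\kappa$ such that
$$
\sup_{t\le T}\|Ig(t)\|_p\le\kappa T^{1-1/\alpha}\sup_{t\le T}\|g(t)\|_p,\qquad p=1,\infty. \tag{8}
$$

On $[0,T]\times\mathbb R$, the function $Ig$ is the space-time convolution of $g\mathbf 1_{\{0<t<T\}}$ with $\partial_xK_t\mathbf 1_{\{0<t<T\}}\in L^1(\mathbb R^2)$. Translations are continuous in $L^1(\mathbb R^2)$. Hence $Ig$ is jointly continuous if $g$ is bounded, and $Ig\in C([0,T];L^1)$ if $\sup_t\|g(t)\|_1<\infty$. By scaling, $S_tu_0$ is jointly continuous for $t>0$ and belongs to $C([0,T];L^1)$. In particular, every mild solution has a representative that is continuous for $t>0$, and we always use it.

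Fix $B>0$ with $u_0\le B$, and choose $T$ so that $\kappa T^{1-1/\alpha}(2B)^{q-1}=\frac12$. By (8) with $p=\infty$, the map $u\mapsto S_tu_0-If(u)$ preserves the closed subset $\{|u|\le2B\}$ of $C([0,T];L^1)$. By (8) with $p=1$, it is a contraction there. This gives a mild solution on $[0,T]$.

Suppose two mild solutions bounded by $R$ agree up to time $t_0\ge 0$. By (8) with $p=\infty$, they agree up to time $t_0+\tau$ whenever $\kappa\tau^{1-1/\alpha}R^{q-1}<1$. This proves uniqueness. If $M=0$, then $u=U=0$, so we assume $M>0$ from now on.

### The primitive

Let $u\in C([0,T];L^1)$ be a mild solution on any finite interval $[0,T]$. Since $\int\partial_xK_t=0$, equation (1) gives $\int u(t)=M$. Thus $v$ extends continuously to the compact strip
$$
Q=[0,T]\times[-\infty,+\infty],
$$
with $v(t,-\infty)=0$ and $v(t,+\infty)=M$. The same holds for $S_tv_0$, which is the primitive of $S_tu_0$. For $t>0$, both functions are $C^1$ in $x$.

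Integrating (1) over $(-\infty,x)$ and using the semigroup law, we obtain
$$
v(t)=S_hv(t-h)-\int_{t-h}^tS_{t-s}f(u(s))\,ds,\qquad 0<h\le t. \tag{9}
$$

In place of $\partial_t+(-\Delta)^{\alpha/2}$ we use the linear operator
$$
Dw(t,x)=\lim_{h\downarrow0}\frac{w(t,x)-\big(S_hw(t-h)\big)(x)}h .
$$
Call $w\in C(Q)$ *admissible* if $w_x$ and $Dw$ exist at every point of $(0,T]\times\mathbb R$.

**Lemma 1 (maximum principle).** *Let $w$ be admissible, with $w\le0$ for $t=0$ and for $x=\pm\infty$. Suppose that $Dw\le0$ at every point of $(0,T]\times\mathbb R$ where $w_x=0$. Then $w\le0$.*

*Proof.* Otherwise, for small $\varepsilon>0$, the function $w-\varepsilon t$ has a positive maximum on $Q$, attained at some $(t,x)\in(0,T]\times\mathbb R$. There $w_x=0$, and $w(t-h,\cdot)\le w(t,x)-\varepsilon h$ for $0<h\le t$. Since $K_h$ is a probability density, $Dw(t,x)\ge\varepsilon$. This is a contradiction. ∎

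Let $\rho=\rho(t)$ be continuous on $[0,T]$ and differentiable on $(0,T]$. Write $g^\rho(t,x)=g(t,x+\rho(t))$.

**Lemma 2.** *The functions $\rho$, $S_tv_0$ and $v^\rho$ are admissible, and*
$$
D\rho=\rho',\qquad D(S_tv_0)=0,\qquad Dv^\rho=\rho'u^\rho-f(u^\rho).
$$

*Proof.* Only the last formula needs proof. If $g$ is bounded, and continuous at $(t,y)$, dominated convergence gives
$$
\big(S_\sigma g(s)\big)(z)=\int K(\xi)\,g(s,z-\sigma^{1/\alpha}\xi)\,d\xi\longrightarrow g(t,y)\quad\text{as }(\sigma,s,z)\to(0,t,y). \tag{10}
$$
Put $y=x+\rho(t)$ and $y_h=x+\rho(t-h)$. By (9) and $v_x=u$, the numerator in the definition of $Dv^\rho(t,x)$ is
$$
v(t,y)-\big(S_hv(t-h)\big)(y_h)=\int_{y_h}^y\big(S_hu(t-h)\big)(z)\,dz-\int_{t-h}^t\big(S_{t-s}f(u(s))\big)(y)\,ds .
$$
Divide by $h$, note that $(y-y_h)/h\to\rho'(t)$, and apply (10) to $u$ and $f(u)$. ∎

### Positivity and global existence

For $\ell\in\mathbb R$, let
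$$
w=v(t,x+\ell)-v(t,x)-B\max(\ell,0).
$$
Since $0\le u_0\le B$, we have $w\le0$ for $t=0$. Also $w\le 0$ for $x=\pm\infty$. Where $w_x=0$, we have $u(t,x+\ell)=u(t,x)$, so
$$
Dw=f(u(t,x))-f(u(t,x+\ell))=0.
$$
Lemma 1 gives $w\le0$. Letting $\ell\to0$ from either side, we find $0\le u\le B$.

The local construction can therefore be repeated indefinitely with the same time step. By the semigroup law, the pieces form a global mild solution $u\in C([0,\infty);L^1)$ with $0\le u\le B$. This proves the existence statement. From now on $T$ is arbitrary.

## 3. The two estimates

**Proposition 3.** *For all $t>0$ and $x\in\mathbb R$, we have $t\,u^q\le q'v$. Equivalently,*
$$
(u/m)^q\le v/M. \tag{11}
$$
*In particular, $u\le m$.*

*Proof.* Fix $c\ge0$. For $A\ge1$, let
$$
w_A(t,x)=v\big(t,\,x+(A^{q-1}-1)ct\big)-A\,v(t,x)-(A^q-A)\frac{c^{q'}}{q'}\,t .
$$
Clearly $w_A\le0$ for $t=0$ and for $x=\pm\infty$. At a point where $\partial_xw_A=0$, put $k=u(t,x)\ge0$. The value of $u$ at the shifted point is then $Ak$. Lemma 2 and Young's inequality give
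$$
\begin{aligned}
Dw_A&=(A^{q-1}-1)c\,Ak-\frac{(Ak)^q}q+\frac{Ak^q}q-(A^q-A)\frac{c^{q'}}{q'}\\
&=(A^q-A)\Big(ck-\frac{k^q}q-\frac{c^{q'}}{q'}\Big)\le0 .
\end{aligned}
$$
By Lemma 1, $w_A\le0$ for all $A\ge1$. Since $w_1=0$, the derivative in $A$ at $A=1$ is nonpositive:
$$
(q-1)\,t\Big(c\,u(t,x)-\frac{c^{q'}}{q'}\Big)\le v(t,x).
$$
This holds for every $c\ge0$ at every point with $t>0$. Choosing $c=u(t,x)^{q-1}$ gives $tu^q/q'\le v$. Finally, $v\le M$ gives $u\le m$. ∎

**Proposition 4.** *For all $t>0$ and $x\in\mathbb R$,*
$$
v(t,x)\le S_tv_0(x)\le v(t,x+r(t)). \tag{12}
$$

*Proof.* The first inequality follows from (9) with $h=t$, since $f(u)\ge0$.

For the second, take $\rho=r$ and $w=S_tv_0-v^\rho$. This function vanishes for $t=0$ and for $x=\pm\infty$. By Lemma 2, (3) and $0\le u\le m$,
$$
Dw=f(u^\rho)-r'u^\rho=\frac{u^\rho}q\Big((u^\rho)^{q-1}-m^{q-1}\Big)\le0 .
$$
Lemma 1 gives $w\le0$. ∎

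## 4. Convergence to the N-wave

In the first two steps we fix $t>0$ and omit it from the arguments of $u,v,U,r,m,\mu$.

**Proof of (6).** Using $u\le m$ and then (12),
$$
\begin{aligned}
\mu=v(0)+M-v(r)&\le2\delta m+v(-\delta)+M-v(r+\delta)\\
&\le2\delta m+S_tv_0(-\delta)+M-S_tv_0(\delta).
\end{aligned}
$$
This is (6), because $S_tv_0$ is the primitive of $S_tu_0$.

**Proof of (5).** For $\varepsilon>0$, (11) and (3) give
$$
\partial_x\Big(\frac{v+\varepsilon}M\Big)^{1/q'}=\frac u{q'M}\Big(\frac{v+\varepsilon}M\Big)^{-1/q}\le\frac m{q'M}=\frac1r .
$$
Integrate from $0$ to $x\in(0,r)$ and let $\varepsilon\to0$. Using (11) again and $v(0)\le\mu$, we get
$$
\Big(\frac{u(x)}m\Big)^{q-1}\le\Big(\frac{v(x)}M\Big)^{1/q'}\le\frac xr+\Big(\frac\mu M\Big)^{1/q'}=\Big(\frac{U(x)}m\Big)^{q-1}+\Big(\frac\mu M\Big)^{1/q'} .
$$
Both $u/m$ and $U/m$ lie in $[0,1]$. Since $q<2$, the increasing function $s\mapsto s^{1/(q-1)}$ has Lipschitz constant $1/(q-1)$ on $[0,1]$. Therefore
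$$
(u-U)_+\le\frac m{q-1}\Big(\frac\mu M\Big)^{1/q'}\qquad\text{on }(0,r).
$$
Outside $(0,r)$, the integral of $(u-U)_+$ is $\mu$. Since $u$ and $U$ have the same mass,
$$
\|u-U\|_1=2\int(u-U)_+\le2\mu+\frac{2rm}{q-1}\Big(\frac\mu M\Big)^{1/q'} .
$$
As $rm=q'M$, this is (5).

**Proof of (4).** Since $q<\alpha$, we can choose $\gamma$ with $1/\alpha<\gamma<1/q$. Take $\delta=t^\gamma$ in (6). If $|y+z|>\delta$, then $|y|>\delta/2$ or $|z|>\delta/2$. Hence
$$
\mu(t)\le2(q'M)^{1/q}\,t^{\gamma-1/q}+\int_{|y|>t^\gamma/2}u_0(y)\,dy+M\int_{|\xi|>t^{\gamma-1/\alpha}/2}K(\xi)\,d\xi .
$$
All three terms tend to zero as $t\to\infty$. By (5), $\|u(t)-U(t)\|_1\to0$.

Finally, $|u-U|\le m$, so for $1\le p<\infty$,
$$
t^{\frac1q(1-\frac1p)}\|u(t)-U(t)\|_p\le(q'M)^{\frac1q(1-\frac1p)}\,\|u(t)-U(t)\|_1^{1/p}\longrightarrow0 .
$$
The theorem is proved. ∎

## 5. Two consequences of the proof

**A rate.** Suppose also that $\int|x|u_0<\infty$. Since $K(x)=O(|x|^{-1-\alpha})$ (see [BG]) and $\alpha>1$, the kernel has a finite first moment. Thus $\int|x|S_tu_0\le Ct^{1/\alpha}$ for $t\ge1$, and (6) gives
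$$
\mu(t)\le C\big(\delta t^{-1/q}+t^{1/\alpha}/\delta\big).
$$
Taking $\delta=t^{(1/q+1/\alpha)/2}$ and using (5), we obtain
$$
\|u(t)-U(t)\|_1=O\Big(t^{-\frac1{2q'}\left(\frac1q-\frac1\alpha\right)}\Big).
$$
We do not claim that this exponent is optimal.

**Non-symmetric diffusion.** The proof of the theorem uses only the properties (7), and never the symmetry of $K$. It therefore applies unchanged to every strictly stable kernel of index $\alpha\in(q,2]$. In particular, it also proves the convergence theorem of [CD] for Riesz–Feller operators.
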